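\documentclass[pre,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The closeness of the Ablowitz-Ladik lattice to its power-law generalisations over exponentially long times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the Ablowitz-Ladik lattice and of its generalisation with nonlinearity exponent $\sigma$, started from the same data of $l^2$-norm $\eps$, are known to differ by $\mathcal O(\eps^3t)$. This bound is informative for $t\ll\eps^{-2}$. For $\sigma\ge2$ we prove that their $l^\infty$-distance is at most $C\eps^2\sqrt{\ln(2+t)}$ for all times, without any localisation assumption and for either sign of the nonlinearities. We also prove a matching lower bound. Hence closeness in $l^\infty$, and in every $l^p$ with $p>2$, lasts until $\ln t$ is of order $\eps^{-2}$, and in general no longer. In $l^2$ we obtain the bound $C\eps^3\sqrt t$ for every $\sigma>1$, and show that it is optimal for $\sigma\ge2$. The main tool is an $L^1$ comparison of the nonlinear and the linear Fourier transforms.
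\end{abstract}

\maketitle

\section{Introduction}

The Ablowitz-Ladik lattice (AL) \cite{AL},
\begin{equation}\label{AL}
i\dot\psi_n=(\Delta\psi)_n+\mu|\psi_n|^2(\psi_{n+1}+\psi_{n-1}),\qquad n\in\Z,
\end{equation}
with $(\Delta\psi)_n=\psi_{n+1}-2\psi_n+\psi_{n-1}$, is a completely integrable discretisation of the cubic Schr\"odinger equation. Raising the power of the nonlinearity gives the non-integrable generalised lattice (G-AL) of \cite{CKMG},
\begin{equation}\label{GAL}
i\dot U_n=(\Delta U)_n+\delta|U_n|^{2\sigma}(U_{n+1}+U_{n-1}),\qquad\sigma>1 .
\end{equation}
Time and amplitudes have been scaled so that the coupling is $1$ and $\mu=\pm1$. The coefficient $\delta$ is any real number.

Hennig, Karachalios and Cuevas-Maraver studied how closely non-integrable lattices follow the AL. They treated the Discrete Nonlinear Schr\"odinger equation (DNLS) in \cite{HKC1} and the G-AL in \cite{HKC2}. By \cite[Theorem II.1]{HKC2}, data of size $\mathcal O(\eps)$ in $l^2$, at distance $\mathcal O(\eps^3)$ from each other, give
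\begin{equation}\label{old}
\|\psi(t)-U(t)\|_{l^\infty}\le\|\psi(t)-U(t)\|_{l^2}\le C(1+t)\eps^3 .
\end{equation}
Each solution is $\mathcal O(\eps)$ for all times, so \eqref{old} carries information only for $t\ll\eps^{-2}$. The later proximity estimates of \cite{HKMM} allow a nonzero background, and hold on the same time scale when one of the lattices is cubic.

Dispersive methods reach further. Killip, Ouyang, Visan and Wu \cite{KOVW} control AL solutions in the continuum limit, which corresponds to times $\eps^{-4}$ and to data concentrated near the wavenumbers $0$ and $\pi$. Stewart \cite{St} obtains the long-time asymptotics of the AL for data that are small in a weighted space. For non-localised data and cubic equations on the line, Ifrim and Tataru prove global space-time bounds in the defocusing case \cite{IT1}, and reach the time $\eps^{-8}$ in the focusing case \cite{IT2}. None of these results compares \eqref{AL} with \eqref{GAL} for general small $l^2$ data.

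In this paper we determine the duration of closeness for all $\sigma\ge2$, which includes the quintic lattice simulated in \cite{HKC2}. For equal data we prove
\begin{equation}\label{new}
\|\psi(t)-U(t)\|_{l^\infty}\le C\eps^2\sqrt{\ln(2+t)},\qquad\|\psi(t)-U(t)\|_{l^2}\le C\eps^3\sqrt t,\qquad t\ge0,
\end{equation}
and we show that neither estimate can be improved. The distance on $[0,T]$ is $o(\eps)$, uniformly in the data, exactly when $\eps^2\ln T\to0$ for the $l^\infty$-metric, and exactly when $\eps^4T\to0$ for the $l^2$-metric. The first estimate is not an effect of decay, since $l^2$ data can focus at any prescribed time. For example, the data $\eps e^{iT\Delta}\mathbf 1_{\{0\}}$ produce in both lattices a one-site peak of height $\eps(1+o(1))$ at time $T$, whenever $\eps^2\ln T\to0$. For $1<\sigma<2$ the $l^2$ estimate remains true, and $l^\infty$-closeness holds for $t\ll\eps^{-4\sigma/(2-\sigma)}$.

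We compare both lattices with the free evolution. For the G-AL we use the fact that the symbol of $U_{n+1}+U_{n-1}$ vanishes where the dispersion degenerates. This structure is used for the AL in \cite{St}, and it parallels the generalised KdV equation \cite{KPV}. We combine it with Strichartz estimates \cite{SK,KOVW} and a bilinear estimate of Bourgain's type \cite{Bo}. For the AL this argument stops at time $\eps^{-4}$, and we turn to the nonlinear Fourier transform \cite{TT}. Its multilinear expansion diverges on $l^2$ \cite{MTT}. We show that it is nevertheless within $C\eps^2\sqrt{\ln N}$ of the linear transform in $L^1$, for sequences supported on $N$ sites. To our knowledge this estimate is new. Its proof uses a dyadic decomposition in the spirit of \cite{CK}, and the loss $\sqrt{\ln N}$ arises as in the square-variation bound of \cite{LL}; see also \cite{OSTTW}. The long-time lower bound adapts Ozawa's final-state construction \cite{Oz}.

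Section \ref{S2} contains the closeness theorem and its proof. Section \ref{S3} proves optimality and discusses solitons and the DNLS. Section \ref{S4} lists what remains open.

\section{Proof of closeness of the AL and G-AL solutions}\label{S2}

We work on the infinite lattice with square-summable data, and write $\|\cdot\|_p$ for the norm of $l^p(\Z)$.

\begin{theorem}\label{main}
Let $\sigma>1$, $\mu=\pm1$ and $\delta\in\mathbb R$. There are $\eps_0,C>0$, depending only on $\sigma$ and $\delta$, with the following property. If $\|\psi(0)\|_2,\|U(0)\|_2\le\eps\le\eps_0$, then the solutions of \eqref{AL} and \eqref{GAL} are global, and $y=\psi-U$ satisfies the following estimates for $2\le p\le\infty$.

a. If $\sigma\ge2$, then for all $t\ge0$
\begin{equation}\label{Ta}
\|y(t)\|_p\le\|y(0)\|_2+C\eps\big(\eps^2\ln(2+t)\big)^{\frac12-\frac1p}.
\end{equation}

b. If $\sigma\ge2$, then for $0\le t\le\eps^{-4}$
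\begin{equation}\label{Tb}
\|y(t)\|_p\le\|y(0)\|_2+C\eps^3t^{\frac14+\frac1{2p}}.
\end{equation}

c. If $1<\sigma<2$, both estimates hold with the additional term $C\eps^{2\sigma+1}\min\{t,t^{1-\sigma/2}\}$.

In particular, $\|y(t)\|_2\le\|y(0)\|_2+C\eps^3\sqrt t$ for every $\sigma>1$ and all $t\ge0$.
\end{theorem}

Throughout, $\lesssim$ hides constants depending only on $\sigma$ and $\delta$. We put $\hat f(k)=\sum_nf_ne^{-ink}$ and use the normalised measure on the circle, so that $\|f\|_\infty\le\|\hat f\|_{L^1}$. Let $(Af)_n=f_{n+1}+f_{n-1}$, with symbol $2\cos k$. Then $q=e^{-2it}\psi$ and $u=e^{-2it}U$ solve
\begin{align}
i\dot q&=Aq+\mu|q|^2Aq,\label{q}\\
i\dot u&=Au+\delta|u|^{2\sigma}Au.\label{u}
\end{align}
We allow $\sigma=1$ in \eqref{u}, so that it includes \eqref{q}.

Since $\frac d{dt}|u_n|^2=2(1+\delta|u_n|^{2\sigma})\,\mathrm{Im}(\bar u_n(Au)_n)$ and $A$ is self-adjoint, the quantity $\sum_n\int_0^{|u_n|^2}(1+\delta s^\sigma)^{-1}ds$ of \cite{CKMG} is conserved. For small $u$ it lies between $\frac23\|u\|_2^2$ and $2\|u\|_2^2$. Small solutions are therefore global, and
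\begin{equation}\label{mass}
\|q(t)\|_2\le2\eps,\qquad\|u(t)\|_2\le2\eps\qquad\text{for all }t\in\mathbb R.
\end{equation}

\subsection{Dispersive estimates}

For $\lambda\in\{1,\frac12,\frac14,\dots\}$, let $P_\lambda$ be the Fourier projection onto $\{\lambda/2<|\cos k|\le\lambda\}$. Let $P_{\le\lambda}$ and $P_{>\lambda}$ project onto $\{|\cos k|\le\lambda\}$ and its complement. A free wave is a function $e^{-itA}f$ with $f\in l^2$. We write $L^rl^p$ for $L^r_tl^p_n$.

\begin{lemma}\label{lin}
We have $\|P_\lambda e^{-itA}\|_{l^1\to l^\infty}\lesssim(\lambda|t|)^{-1/2}$. If $v,w$ are free waves with data of norm at most $1$, then
\begin{gather}
\|P_{\le\lambda}v\|_{L^\infty l^\infty}\lesssim\lambda^{1/2},\qquad
\|P_\lambda v\|_{L^4l^\infty}+\|P_{>\lambda}v\|_{L^4l^\infty}\lesssim\lambda^{-1/4},\qquad
\|AP_{\le\lambda}v\|_{L^4l^\infty}\lesssim\lambda^{3/4},\label{str}\\
\|(P_{\le\lambda}v)(AP_{>2\lambda}w)\|_{L^2l^2}\lesssim1.\label{bil}
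\end{gather}
\end{lemma}

\noindent\textbf{Proof:} The kernel of $P_\lambda e^{-itA}$ is an integral over at most four intervals, on which the phase $nk-2t\cos k$ has second derivative of modulus at least $\lambda|t|$. Van der Corput's lemma gives the first claim. The $TT^*$ argument and the Hardy-Littlewood-Sobolev inequality then give the $L^4l^\infty$ bound for $P_\lambda v$. The other two $L^4l^\infty$ bounds follow by dyadic summation, using $\|AP_\lambda\|_{l^2\to l^2}\le2\lambda$. The $L^\infty l^\infty$ bound holds because $\{|\cos k|\le\lambda\}$ has measure $\mathcal O(\lambda)$.

For \eqref{bil}, let $k$ and $k'$ be the wavenumbers of the two factors, so that $|\cos k|\le\frac12|\cos k'|$. Fix $\xi=k+k'\ne\pi$. The map $k\mapsto\tau=2\cos k+2\cos k'=4\cos(\xi/2)\cos(k-\xi/2)$ is at most two-to-one, and
\[
|d\tau/dk|=2|\sin k-\sin k'|\ge\sin^2k-\sin^2k'\ge\tfrac34\cos^2k'.
\]
Plancherel's theorem in $n$ and in $t$ bounds the square of the left side of \eqref{bil} by
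\[
C\iint|\hat v(0,k)|^2|\hat w(0,k')|^2\frac{\cos^2k'}{|d\tau/dk|}\,dk\,dk'\lesssim1,
\]
where the integral is over the supports of the two projections. $\square$

\medskip
For a compact time interval $I$, put
\[
\|u\|_{X(I)}=\sup_{t\in I}\|u(t)\|_2+\int_I\|(i\partial_t-A)u\|_2\,dt .
\]
By Duhamel's formula, $u$ is a superposition of free waves multiplied by indicator functions of time intervals. The norms of their data have total at most $\|u\|_{X(I)}$. By Minkowski's inequality, any bound on a mixed Lebesgue norm of a product of free waves therefore extends to functions in $X(I)$. This applies to \eqref{str} and \eqref{bil}.

\begin{lemma}\label{multi}
Let $\sigma\ge1$ and $\alpha=\max\{0,1-\sigma/2\}$. With all norms taken over $I$,
\begin{align}
\|u_1u_2u_3u_4\,Au_5\|_{L^1l^2}&\lesssim\textstyle\prod_{j=1}^5\|u_j\|_X,\label{five}\\
\|u_1u_2\,Au_3\|_{L^1l^2}&\lesssim|I|^{1/2}\textstyle\prod_{j=1}^3\|u_j\|_X,\label{three}\\
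\big\||u|^{2\sigma}Au\big\|_{L^1l^2}&\lesssim|I|^\alpha\|u\|_X^{2\sigma+1}.\label{pow}
\end{align}
\end{lemma}

\noindent\textbf{Proof:} For \eqref{five} we may take free waves with data of norm $1$. Put $c_j(\lambda)=\|P_\lambda u_j(0)\|_2$ and decompose $u_j=\sum_{\lambda_j}P_{\lambda_j}u_j$ for $j\le4$. By symmetry it suffices to treat $\lambda_1\le\lambda_2\le\lambda_3\le\lambda_4$, where some of the inequalities may be strict. Summing in $\lambda_1$ replaces the first factor by $\tilde u_1=P_{\le\lambda_2}u_1$ or $\tilde u_1=P_{\le\lambda_2/2}u_1$.

Split $u_5=P_{\le2\lambda_2}u_5+P_{>2\lambda_2}u_5$. For the first part, put $\tilde u_1$ in $L^\infty l^2$ and the other four factors in $L^4l^\infty$. For the second part, put $\tilde u_1AP_{>2\lambda_2}u_5$ in $L^2l^2$, the factor $P_{\lambda_2}u_2$ in $L^\infty l^\infty$, and the remaining two factors in $L^4l^\infty$. In both cases Lemma \ref{lin} gives the bound
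\[
C(\lambda_2/\lambda_3)^{1/4}(\lambda_2/\lambda_4)^{1/4}c_2(\lambda_2)c_3(\lambda_3)c_4(\lambda_4).
\]
Sum in $\lambda_4\ge\lambda_2$ using $c_4\le1$. Then sum in $\lambda_2\le\lambda_3$ by Schur's test, using $\sum_\lambda c_j(\lambda)^2=1$. This proves \eqref{five}.

Estimate \eqref{three} follows from $|u_1u_2Au_3|=|u_1^2u_2^2Au_3|^{1/2}|Au_3|^{1/2}$ and H\"older's inequality. For $\sigma\le2$, \eqref{pow} follows in the same way from $|u|^{2\sigma}|Au|=|u^4Au|^{\sigma/2}|Au|^{1-\sigma/2}$. For $\sigma>2$, put the extra factors in $L^\infty l^\infty$. $\square$

\begin{proposition}\label{free}
Let $\sigma\ge1$, and let $u$ solve \eqref{u} with $\|u(0)\|_2\le\eps\le\eps_0$. Then $\|u\|_{X(I)}\lesssim\eps$ whenever $\eps^{2\sigma}|I|^\alpha\le1$, and
\begin{equation}\label{l2}
\|u(t)-e^{-itA}u(0)\|_2\lesssim\eps^{2\sigma+1}\min\{t,t^\alpha\},\qquad t\ge0 .
\end{equation}
If $\sigma\ge2$, then $e^{itA}u(t)$ converges in $l^2$ as $t\to\infty$.
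\end{proposition}

\noindent\textbf{Proof:} By \eqref{mass} and \eqref{pow}, $\|u\|_{X(I)}\le2\eps+C|I|^\alpha\|u\|_{X(I)}^{2\sigma+1}$. Continuity in the endpoint of $I$ gives $\|u\|_{X(I)}\le3\eps$ when $\eps^{2\sigma}|I|^\alpha$ is below a small constant. If $\alpha=0$, this covers every $I$. If $\alpha>0$, split $I$ into a bounded number of such intervals.

Now \eqref{pow} and Duhamel's formula give the bound $C\eps^{2\sigma+1}t^\alpha$ when $\eps^{2\sigma}t^\alpha\le1$. Otherwise it follows from \eqref{mass}. The bound $C\eps^{2\sigma+1}t$ follows from Duhamel's formula and \eqref{mass}. For $\sigma\ge2$ the nonlinearity lies in $L^1([0,\infty);l^2)$, which gives the convergence. $\square$

\begin{proposition}\label{short}
If $q$ solves \eqref{q} with $\|q(0)\|_2\le\eps\le\eps_0$, then $\|q(t)-e^{-itA}q(0)\|_\infty\lesssim\eps^3t^{1/4}$ for $0\le t\le\eps^{-4}$.
\end{proposition}

\noindent\textbf{Proof:} By Proposition \ref{free}, $\|q\|_{X([0,t])}\lesssim\eps$. Fix a site $n$ and put $E_\lambda(s)=P_\lambda e^{i(t-s)A}\mathbf 1_{\{n\}}$. This is a free wave with data of norm $\mathcal O(\lambda^{1/2})$, and $\|E_\lambda(s)\|_\infty\lesssim(\lambda|t-s|)^{-1/2}$. By Duhamel's formula, the $n$-th component of the difference is at most $\sum_\lambda\||q|^2(Aq)E_\lambda\|_{L^1l^1}$, with norms over $[0,t]$.

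Put $q_-=P_{\le\lambda}q$, $q_+=P_{>\lambda}q$ and $H=AP_{>2\lambda}q$. Then
\[
|q|^2|Aq|\le|q|^2|AP_{\le2\lambda}q|+2|q_+|^2|H|+2|q_-|^2|H|.
\]
By Lemma \ref{lin}, the three contributions are bounded by constant multiples of
\begin{align*}
\|q\|^2_{L^\infty l^2}\|AP_{\le2\lambda}q\|_{L^4l^\infty}\|E_\lambda\|_{L^{4/3}l^\infty}&\lesssim\eps^3\lambda^{3/4}\lambda^{-1/2}t^{1/4},\\
t^{1/4}\|q_+\|_{L^\infty l^2}\|q_+\|_{L^4l^\infty}\|E_\lambda H\|_{L^2l^2}&\lesssim\eps^3t^{1/4}\lambda^{-1/4}\lambda^{1/2},\\
t^{1/4}\|q_-H\|_{L^2l^2}\|q_-\|_{L^\infty l^2}\|E_\lambda\|_{L^4l^\infty}&\lesssim\eps^3t^{1/4}\lambda^{-1/4}\lambda^{1/2}.
\end{align*}
Each bound equals $\eps^3t^{1/4}\lambda^{1/4}$, which is summable in $\lambda$. $\square$

\subsection{The nonlinear Fourier transform}

Let $q\in l^1$ with $\|q\|_2\le\frac12$. Put $z=e^{ik}$, $x_n=q_nz^{-n}$ and $\rho_n=(1+\mu|q_n|^2)^{1/2}$. For a finite or infinite interval $J\subset\Z$, define
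\[
M_n=\frac1{\rho_n}\begin{pmatrix}1&x_n\\-\mu\bar x_n&1\end{pmatrix},\qquad
G_J=\prod_{n\in J}M_n=\begin{pmatrix}a_J&b_J\\-\mu\bar b_J&\bar a_J\end{pmatrix},
\]
with $n$ increasing from left to right. The product converges because $\|M_n-\mathrm{Id}\|\lesssim|q_n|$. We have $|a_J|^2+\mu|b_J|^2=1$. If $J$ is the union of a left part $L$ and a right part $R$, then
\begin{equation}\label{prod}
a_J=a_La_R-\mu b_L\bar b_R,\qquad b_J=a_Lb_R+b_L\bar a_R .
\end{equation}
Put $\tilde b_J=b_J/\max\{1,|b_J|\}$. For $\mu=1$ this is just $b_J$.

For finite $J$ we have
\begin{equation}\label{planch}
\|\tilde b_J\|_{L^2}^2\lesssim\sum_{n\in J}|q_n|^2 .
\end{equation}
Indeed, $a_J$ is a polynomial in $z$ with constant term $\prod_J\rho_n^{-1}$. For $\mu=1$ this gives $\int|b_J|^2=1-\int|a_J|^2\le1-\prod_J\rho_n^{-2}\le\sum_J|q_n|^2$. For $\mu=-1$, \eqref{planch} follows from Verblunsky's identity $\int\ln(1+|b_J|^2)=-\sum_J\ln(1-|q_n|^2)$; see \cite[Lecture 2, Lemma 6]{TT}.

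We also use the Carleson-Hunt theorem \cite{Ca,Hu}: for finitely supported $q$,
\begin{equation}\label{carl}
\|q^*\|_{L^2}\lesssim\|q\|_2,\qquad\text{where }q^*(k)=\max_n\Big|\sum_{j\le n}q_je^{-ijk}\Big|.
\end{equation}

The next estimate is the central step of the paper.

\begin{proposition}\label{key}
Let $q\in l^1$ with $\|q\|_2\le\frac12$. Let $J$ be an interval of $2^m$ sites, and assume that $\tau=\sum_{n\notin J}|q_n|\le1$. Then
\begin{equation}\label{L1}
\|\tilde b_\Z-\hat q\|_{L^1}\lesssim\sqrt{m+1}\,\|q\|_2^2+\tau .
\end{equation}
\end{proposition}

\noindent\textbf{Proof:} \emph{Step 1: removal of the tail.} Write $G_\Z=G_-G_JG_+$, where $\|G_\pm-\mathrm{Id}\|\lesssim\tau$. Since $\|G_J\|\lesssim\max\{1,|b_J|\}$,
\[
|\tilde b_\Z-\tilde b_J|\le\frac{2|b_\Z-b_J|}{\max\{1,|b_J|\}}\lesssim\tau .
\]
Restricting $q$ to $J$ changes $\hat q$ by at most $\tau$. We may therefore assume that $q$ is supported in $J$.

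\emph{Step 2: a square function.} Let $\mathcal D$ consist of $J$ and all intervals obtained from it by repeated bisection, down to single sites. Put
\[
S(k)^2=\sum_{K\in\mathcal D}|\tilde b_K(k)|^2 .
\]
Each of the $m+1$ generations partitions $J$, so \eqref{planch} gives
\begin{equation}\label{Sq}
\|S\|_{L^2}\lesssim\sqrt{m+1}\,\|q\|_2 .
\end{equation}

\emph{Step 3: an exact formula where $S$ is small.} Fix $k$ with $S(k)\le\frac14$. Then $b_K=\tilde b_K$, $|b_K|\le\frac14$ and $|a_K|^2\ge\frac{15}{16}$ for all $K\in\mathcal D$. Using the principal logarithm, define
\[
\theta_{\{n\}}=\ln a_{\{n\}}=\tfrac12\ln\big(1-\mu|b_{\{n\}}|^2\big),\qquad
\theta_K=\ln\Big(1-\mu\frac{b_L\bar b_R}{a_La_R}\Big)\quad\text{if $K$ has the halves $L,R$}.
\]
We have $|\theta_{\{n\}}|\le|b_{\{n\}}|^2$ and $|\theta_K|\le2|b_L||b_R|\le|b_L|^2+|b_R|^2$. Hence
\begin{equation}\label{theta}
\sum_{K\in\mathcal D}|\theta_K|\le2S^2 .
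\end{equation}
The first relation in \eqref{prod} reads $a_K=a_La_Re^{\theta_K}$. Thus $a_K=\exp\sum_{K'\subset K}\theta_{K'}$, where the sum is over $K'\in\mathcal D$ and includes $K$.

Write $K<n$ or $K>n$ if $K\in\mathcal D$ lies strictly to the left or strictly to the right of $n$. We claim that
\begin{equation}\label{exact}
b_J=\sum_{n\in J}x_ne^{\Theta_n},\qquad\Theta_n=\theta_{\{n\}}+\sum_{K<n}\theta_K+\sum_{K>n}\bar\theta_K .
\end{equation}
For a single site this is the identity $b_{\{n\}}=x_na_{\{n\}}$. Suppose that it holds for the halves $L,R$ of $J$, and use $b_J=a_Lb_R+b_L\bar a_R$. For $n\in R$, the factor $a_L$ adds to the exponent exactly the terms $\theta_K$ with $K\subset L$. For $n\in L$, the factor $\bar a_R$ adds exactly the terms $\bar\theta_K$ with $K\subset R$. The interval $J$ itself contains $n$ and does not appear. This proves \eqref{exact} by induction.

As $n$ runs through $J$, each $K$ enters the sum over $K<n$ at most once, and leaves the sum over $K>n$ at most once. By \eqref{theta},
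\[
\max_n|\Theta_n|\le2S^2\le\tfrac18,\qquad\sum_n|\Theta_{n+1}-\Theta_n|\le8S^2 .
\]
Summation by parts now gives
\begin{equation}\label{point}
|b_J-\hat q|=\Big|\sum_{n\in J}x_n(e^{\Theta_n}-1)\Big|\lesssim S^2q^*\le Sq^* .
\end{equation}

\emph{Step 4: integration.} Where $S>\frac14$, we have $|\tilde b_J-\hat q|\le4S(|\tilde b_J|+q^*)$. Together with \eqref{point}, this shows that $|\tilde b_J-\hat q|\lesssim S(|\tilde b_J|+q^*)$ for every $k$. The Cauchy-Schwarz inequality, \eqref{planch}, \eqref{carl} and \eqref{Sq} give \eqref{L1}. $\square$

\subsection{The AL solution for all times}

The evolution of $b_\Z$ under the AL flow is classical \cite{AL}. We record it in our normalisation.

\begin{lemma}\label{evol}
If $q\in C^1([0,\infty);l^1)$ solves \eqref{q} and $\|q(t)\|_2\le\frac12$, then $\tilde b_\Z(t,k)=e^{-2it\cos k}\,\tilde b_\Z(0,k)$.
\end{lemma}

\noindent\textbf{Proof:} Put $c_n=\bar q_{n-1}q_n$, $d_n=\cos k+\mu\,\mathrm{Re}\,c_n$ and $g_n=z^{-1}x_{n-1}-zx_n$. Then
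\[
\dot M_n=V_nM_n-M_nV_{n+1},\qquad V_n=-i\begin{pmatrix}d_n&g_n\\ \mu\bar g_n&-d_n\end{pmatrix}.
\]
Indeed, after multiplication by $i\rho_n$, both sides have the first row
\[
\Big(i\mu\,\mathrm{Im}(c_n-c_{n+1}),\ \ z^{-n}(Aq)_n+\mu x_n\mathrm{Re}(c_n+c_{n+1})\Big),
\]
and the second row is determined by the first. Hence $\dot G_{[-n,n]}=V_{-n}G_{[-n,n]}-G_{[-n,n]}V_{n+1}$. As $n\to\pm\infty$, $V_n$ tends to $-i\cos k\,\mathrm{diag}(1,-1)$, locally uniformly in time. Passing to the limit in the integrated equation gives $\dot b_\Z=-2i\cos k\,b_\Z$. The modulus of $b_\Z$ is constant, so $\tilde b_\Z$ evolves in the same way. $\square$

\begin{proposition}\label{long}
If $q$ solves \eqref{q} with $\|q(0)\|_2\le\eps\le\eps_0$, then for all $t\ge0$
\begin{equation}\label{linf}
\|q(t)-e^{-itA}q(0)\|_\infty\lesssim\eps^2\sqrt{\ln(2+t)} .
\end{equation}
\end{proposition}

\noindent\textbf{Proof:} For $t\le1/\eps$ this follows from \eqref{l2}. Let $t>1/\eps$. By translation invariance it suffices to consider the site $0$.

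Let $q,q'$ be two solutions of \eqref{q} that are bounded by $1$. Then $|\dot q_j-\dot q'_j|\lesssim\max_{|l-j|\le1}|q_l-q'_l|$. Gronwall's inequality, applied to $\sup_je^{-|j-n|}|q_j-q'_j|$, gives
\begin{equation}\label{speed}
|q_n(t)-q'_n(t)|\le e^{C_1t}\sup_je^{-|j-n|}|q_j(0)-q'_j(0)|
\end{equation}
with an absolute constant $C_1$. The same bound holds for free waves.

Put $N=\lceil(C_1+1)t\rceil$, so that $e^{C_1t-N}\le e^{-t}\le\eps$. Let $q'$ be the solution with data $q(0)\mathbf 1_{[-N,N]}$. By \eqref{speed}, replacing $q$ by $q'$ changes each of $q_0(t)$ and $(e^{-itA}q(0))_0$ by at most $\eps^2$. Comparing $q'$ with the zero solution in \eqref{speed} shows that $q'$ decays exponentially in $n$, locally uniformly in time, and that
\[
\sum_{|n|>2N}|q'_n(t)|\lesssim\eps e^{C_1t-N}\le\eps^2 .
\]
Choose an interval $J\supset[-2N,2N]$ of $2^m$ sites with $m\lesssim\ln(2+t)$. Let $\tilde b$ denote the function $\tilde b_\Z$ associated with $q'$. By Lemma \ref{evol},
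\[
\widehat{q'}(t)-e^{-2it\cos k}\widehat{q'}(0)=\big(\widehat{q'}(t)-\tilde b(t)\big)+e^{-2it\cos k}\big(\tilde b(0)-\widehat{q'}(0)\big).
\]
By Proposition \ref{key} and \eqref{mass}, both terms have $L^1$-norm $\mathcal O(\eps^2\sqrt{\ln(2+t)})$. Fourier inversion gives \eqref{linf}. $\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{main}:} We have
\[
q(t)-u(t)=e^{-itA}y(0)+\big(q(t)-e^{-itA}q(0)\big)-\big(u(t)-e^{-itA}u(0)\big).
\]
The first term has $l^p$-norm at most $\|y(0)\|_2$. To the second term apply $\|f\|_p\le\|f\|_2^{2/p}\|f\|_\infty^{1-2/p}$. With \eqref{mass} and Proposition \ref{long}, this gives the last term of \eqref{Ta}. With \eqref{l2} for $\sigma=1$ and Proposition \ref{short}, it gives the last term of \eqref{Tb}.

The third term is bounded by \eqref{l2}. For $\sigma\ge2$ it is $\mathcal O(\eps^5\min\{t,1\})$ and can be absorbed. For $\sigma<2$ it is the additional term in part c. The final assertion follows by applying \eqref{l2} to both lattices. $\square$

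\section{Optimality of the estimates}\label{S3}

Define the largest distance that can occur up to time $T$:
\[
D_p(\eps,T)=\sup\big\{\|\psi(t)-U(t)\|_p:\ \psi(0)=U(0),\ \|\psi(0)\|_2\le\eps,\ 0\le t\le T\big\}.
\]
We write $\asymp$ when $\lesssim$ holds in both directions.

\begin{theorem}\label{sharp}
Let $\sigma\ge2$, $\mu=\pm1$, $\delta\in\mathbb R$ and $2\le p\le\infty$, and let $\eps$ be sufficiently small.

a. For $1\le T\le\eps^{-4}$, we have $D_p(\eps,T)\asymp\eps^3T^{\frac14+\frac1{2p}}$.

b. For $T\ge\eps^{-4}$, we have $D_p(\eps,T)\gtrsim\eps\min\{1,\eps^2\ln(e\,\eps^4T)\}^{\frac12-\frac1p}$. Consequently,
\[
D_p(\eps,T)\asymp\eps\min\{1,\eps^2\ln T\}^{\frac12-\frac1p}\qquad\text{for all }T\ge\eps^{-5}.
\]
\end{theorem}

The upper bounds follow from Theorem \ref{main} and \eqref{mass}. For $T\ge\eps^{-5}$ we have $\eps^4T\ge T^{1/5}$, which gives the last assertion. All the claimed lower bounds are at least of order $\eps^3$, while $u$ stays within $C\eps^5$ of the free wave by \eqref{l2}. It therefore suffices to prove the lower bounds for the distance between the AL solution and the free wave with the same data.

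\subsection{Times up to $\eps^{-4}$}

Let $N=\lceil N_0\sqrt T\rceil$, where $N_0$ is a large constant. Let $f$ be the positive multiple of $(1-|n|/N)_+$ with $\|f\|_2=\eps$. Then
\[
\|f\|_{p'}\lesssim\eps N^{\frac12-\frac1p},\qquad|\langle\Delta f,f\rangle|\lesssim\eps^2N^{-2},\qquad\|\Delta f\|_2\lesssim\eps N^{-3/2},
\]
where $p'$ is the dual exponent. Put $v(s)=e^{i(T-s)A}f$, and let $q$ solve \eqref{q} with $q(0)=v(0)$.

Since $\hat f$ is a multiple of the Fej\'er kernel, $\|v(s)\|_\infty\le\|\hat f\|_{L^1}=f_0\lesssim\eps N^{-1/2}$. For $0\le s\le T$ and large $N_0$,
\[
|\langle v(s),f\rangle|\ge\eps^2-T|\langle\Delta f,f\rangle|\ge\eps^2/2 .
\]
H\"older's inequality then gives $\|v(s)\|_4\gtrsim\eps N^{-1/4}$. Using $A=2+\Delta$, we obtain for large $N_0$
\[
\mathrm{Re}\langle|v|^2Av,v\rangle\ge2\|v\|_4^4-\|v\|_\infty^2\|v\|_2\|\Delta f\|_2\gtrsim\eps^4/N .
\]

Proposition \ref{free} and \eqref{three} give $\|q-v\|_{X([0,T])}\lesssim\eps^3T^{1/2}$. A second use of \eqref{three} gives $\||q|^2Aq-|v|^2Av\|_{L^1l^2}\lesssim\eps^5T$. By Duhamel's formula,
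\[
|\langle q(T)-v(T),f\rangle|=\Big|\int_0^T\langle|q|^2Aq,v\rangle\,ds\Big|\ge c\,\eps^4T/N-C\eps^6T .
\]
If $T\le c_1\eps^{-4}$ with $c_1$ small, the right side is at least a constant times $\eps^4T^{1/2}$. Dividing by $\|f\|_{p'}$ proves part a for these $T$. Since $D_p$ is nondecreasing in $T$, parts a and b follow for $T\le C\eps^{-4}$, with any fixed $C$.

\subsection{Exponentially long times}

We construct a widely spread wave which contracts, and which accumulates a nonlinear phase of order one on the way. Let $\Gamma\ge4$ be a large constant, to be fixed below. Let $\Lambda_0\le\Lambda\le\eps^{-2}$, where $\Lambda_0\ge\sqrt\Gamma$ is another large constant. Put
\[
h=\eps^2\Lambda\le1,\qquad s_0=\Gamma h^{-2},\qquad s_1=e^\Lambda s_0\le e^\Lambda\eps^{-4}.
\]

\emph{Step 1: approximate solutions.} Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le\frac12$, and with $\chi=\frac12$ on $[-\frac12,\frac12]$. For $|x|<2s$ put
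\[
\kappa=-\arcsin\frac x{2s},\qquad\Phi=x\kappa-2s\cos\kappa .
\]
Then $\Phi_x=\kappa$, $\Phi_s=-2\cos\kappa$ and $\Phi_{xx}\cos\kappa=-1/(2s)$. For $s_0\le s\le s_1$ define
\[
B^0(s,x)=\frac1{\sqrt{\Lambda s}}\,\chi\Big(\frac x{hs}\Big),\qquad
B=B^0\exp\Big(2i\mu\cos\kappa\;\chi\Big(\frac x{hs}\Big)^2\,\frac{\ln(s_1/s)}\Lambda\Big).
\]
Let $w=Be^{i\Phi}$ and $w^0=B^0e^{i\Phi}$, evaluated at $x=n$ and extended by zero. They coincide at $s=s_1$. Their $l^2$-norms are at most $\eps$, and their $l^\infty$-norms are at most $(\Lambda s)^{-1/2}$.

Since $0\le\ln(s_1/s)\le\Lambda$, we have $|\partial_x^jB|\lesssim(\Lambda s)^{-1/2}(hs)^{-j}$ for $j\le2$. On $|x|\le hs+2$ we also have $|\partial_x^j\Phi|\lesssim s^{1-j}$ for $j=2,3$. Taylor's formula gives
\[
Aw=e^{i\Phi}\Big(2\cos\kappa\,B-i\frac xsB_x-\frac i{2s}B\Big)+\mathcal O\big((\Lambda s)^{-1/2}(hs)^{-2}\big).
\]
By construction, $i(B_s+\frac xsB_x+\frac1{2s}B)=2\mu\cos\kappa\,|B|^2B$. Moreover,
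\[
|w|^2Aw=2\cos\kappa\,|w|^2w+\mathcal O\big((\Lambda s)^{-3/2}(hs)^{-1}\big),
\]
and $\Lambda\ge h$. So the residual $\mathcal R=(i\partial_s-A)w-\mu|w|^2Aw$ is $\mathcal O((\Lambda s)^{-1/2}(hs)^{-2})$, and it is supported on $\mathcal O(hs)$ sites. The same calculation applies to $\mathcal R^0=(i\partial_s-A)w^0$. As $h/\Lambda=\eps^2$, there is an absolute constant $C_2$ with
\begin{equation}\label{res}
\int_s^{s_1}\big(\|\mathcal R\|_2+\|\mathcal R^0\|_2\big)\le\frac{C_2\eps}{h^2s}.
\end{equation}

At $s=s_0$ and for $|n|\le hs_0/2$, the phases of $w$ and $w^0$ differ by an amount between $\sqrt3/4$ and $1/2$. Hence, with an absolute constant $c_2>0$,
\begin{equation}\label{gap}
\|w(s_0)-w^0(s_0)\|_2\ge c_2\eps ,
\end{equation}
and this difference is supported in $|n|\le\Gamma/h$. We now fix $\Gamma\ge6C_2/c_2$.

\emph{Step 2: exact solutions.} Let $\tilde q$ be the solution of \eqref{q}, and $\tilde v$ the free wave, that equal $w(s_1)$ at time $s_1$. By \eqref{res}, $\|\tilde v(s_0)-w^0(s_0)\|_2\le C_2\eps/\Gamma$. Put
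\[
r=\tilde q-w,\qquad Z(s)=\int_s^{s_1}\|(i\partial_s-A)r\|_2,
\]
so that $\|r(s)\|_2\le Z(s)$. We claim that
\begin{equation}\label{boot}
Z(s)\le\frac{2C_2\eps}{h^2s},\qquad s_0\le s\le s_1 .
\end{equation}
Since $Z(s_1)=0$, it suffices by continuity to prove \eqref{boot} on an interval $[s_*,s_1]$ on which it holds with $3$ in place of $2$.

Let $s\ge s_*$ and $I=[s,\min\{2s,s_1\}]$. Then $\|r\|_{X(I)}\le2Z(s)\lesssim\eps$. Also $\|w\|_{X(I)}\lesssim\eps$, by \eqref{res} and $\||w|^2Aw\|_2\lesssim\eps/(\Lambda s)$. Expand $|w+r|^2A(w+r)-|w|^2Aw$. The terms linear in $r$ have $L^1(I;l^2)$-norm $\lesssim Z(s)/\Lambda$, because $\|w\|_\infty^2\le(\Lambda s)^{-1}$ on $I$. By \eqref{three}, the other terms have norm
\[
\lesssim s^{1/2}\eps Z(s)^2\lesssim\frac{\eps^2}h\cdot\frac{Z(s)}{h\sqrt s}\le\frac{Z(s)}\Lambda .
\]
Summing over the intervals that start at $s,2s,4s,\dots$ and adding \eqref{res}, we get
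\[
Z(s)\le\Big(C_2+\frac C\Lambda\Big)\frac\eps{h^2s}.
\]
This proves \eqref{boot} if $\Lambda_0$ is large.

\emph{Step 3: conclusion.} At time $s_0$, the sequence $\tilde q-\tilde v$ differs from $w-w^0$ by at most $3C_2\eps/\Gamma\le c_2\eps/2$ in $l^2$. By \eqref{gap}, its restriction to $|n|\le\Gamma/h$ has $l^2$-norm at least $c_2\eps/2$. H\"older's inequality gives
\[
\|\tilde q(s_0)-\tilde v(s_0)\|_p\gtrsim\eps h^{\frac12-\frac1p}=\eps(\eps^2\Lambda)^{\frac12-\frac1p}.
\]
The complex conjugates of $\tilde q(s_1-t)$ and $\tilde v(s_1-t)$ are an AL solution and a free wave. They have the same data at $t=0$, of norm at most $\eps$, and they reach this distance before time $e^\Lambda\eps^{-4}$. For $T\ge e^{\Lambda_0}\eps^{-4}$, choose $\Lambda=\min\{\eps^{-2},\ln(\eps^4T)\}$. This completes the proof of Theorem \ref{sharp}. $\square$

\subsection{AL solitons and the DNLS}

\paragraph{Solitons.} For $\mu=1$, the AL soliton of small inverse width $\beta$ has amplitude $\sinh\beta$, and its $l^2$-norm $\eps$ satisfies $\eps^2\asymp\beta$. For $\sigma\ge2$, the G-AL solution with the same data converges to a free wave by Proposition \ref{free}, and so tends to zero in $l^\infty$. The small soliton therefore disperses in the G-AL, and the $l^\infty$-distance eventually has the order $\eps^2$ of the soliton's own amplitude. Thus \eqref{new} resolves structures of amplitude well above $\eps^2$. It does not assert that small solitons persist.

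\paragraph{The DNLS.} Consider $i\dot\phi=\Delta\phi+\gamma|\phi|^{2\sigma}\phi$ with $\gamma\in\mathbb R$ and $\sigma\ge3$, which conserves $\|\phi\|_2$. The estimate $\|e^{-itA}f\|_{L^6l^\infty}\lesssim\|f\|_2$ of \cite{SK} gives $\||u|^{2\sigma}u\|_{L^1l^2}\lesssim\|u\|_X^{2\sigma+1}$. Hence \eqref{l2} holds for $e^{-2it}\phi$ with $\alpha=0$. Apart from \eqref{mass}, this is the only property of the G-AL used in the proofs of the two theorems. So Theorem \ref{main}a,b and Theorem \ref{sharp} also hold with $\phi$ in place of $U$, with constants depending on $\sigma$ and $\gamma$.

\section{Conclusions}\label{S4}

For small square-summable data and $\sigma\ge2$, the AL and G-AL solutions stay close until $t$ is of order $\eps^{-4}$ in $l^2$, and until $\ln t$ is of order $\eps^{-2}$ in every $l^p$ with $p>2$. Both time scales are optimal, and they replace the scale $\eps^{-2}$ of \cite{HKC2}. The order of the largest distance is determined for $1\le T\le\eps^{-4}$ and for $T\ge\eps^{-5}$. Between these ranges, the upper and lower bounds differ by at most a factor $C\sqrt{\ln(1/\eps)}$.

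We do not know whether closeness lasts exponentially long for the G-AL with $1<\sigma<2$, or for the cubic, quintic and saturable DNLS. By Proposition \ref{long}, this now depends only on the distance of those lattices from the free evolution. Our arguments use dispersion on the infinite lattice, and they do not cover periodic boundary conditions or a nonzero background.

\end{document}
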